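\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\cD{\mathcal D}
\newcommand\gY{\Upsilon}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\hI{\widehat I}
\newcommand\Jc{{J^{\mathsf c}}}
\newcommand\norm[1]{\|#1\|}
\newcommand\floor[1]{\lfloor#1\rfloor}

\title[Multilinear forms on the space $D$]
{Multilinear forms on the space $D$: a short proof of measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson proved that bounded multilinear forms on $D([0,1]^m)$, with the
supremum norm, are measurable for the $\sigma$-field of the point
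evaluations. We give a short elementary proof, in which the case $m=1$ is not
assumed. It uses one sequence of finite grids, chosen according to the form,
and an average over random signs. We also give brief proofs of Janson's
description of the dual space, now with sharp constants, and of his criterion
for equality of moments.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $I:=[0,1]$ and $m\ge1$. An \emph{orthant} at $t\in I^m$ is a non-empty
product $L_1\times\dots\times L_m$ in which each $L_i$ is $[0,t_i)$ or
$[t_i,1]$. A function $f:I^m\to\bbR$ belongs to $D=D(I^m)$ if $f(s)$ has a
finite limit as $s\to t$ within any orthant at any point $t$. Here $s=t$ is
allowed, so the limit within $\prod_i[t_i,1]$ is $f(t)$. We give $D$ the norm
$\norm f:=\sup_t|f(t)|$, which makes it a non-separable Banach space, and the
$\sigma$-field $\cD$ generated by the maps $f\mapsto f(t)$. Early work on this
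space includes Wichura \cite{Wichura} and Neuhaus \cite{Neuhaus}.

A norm-continuous function on $D$ need not be $\cD$-measurable. For $m=1$,
Pestman \cite{Pestman} showed that bounded linear functionals nevertheless are
measurable, and Janson and Kaijser \cite[Theorem 9.19]{JK} showed the same for
bounded multilinear forms. Janson \cite[Theorem 5.2]{Janson} then proved the
multilinear result for every $m$. It is the basis for the theory of higher
moments in $D$, which is motivated by the contraction method, see \cite{NS}.

The known proof has two stages. The case $m=1$ is proved in \cite{JK} by an
induction over forms on products of copies of $D(I)$ and $c_0((0,1])$, using
measure-valued maps and the isomorphism $D(I)/C(I)\cong c_0((0,1])$. The
general case is reduced to this one in \cite[Lemmas 5.6--5.12]{Janson}, where
the jumps of $f$ are enumerated measurably and used to approximate $f$
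uniformly by sums of tensor products that depend measurably on $f$.

Our purpose is to replace both stages by one short argument. We adapt the
approximation to the \emph{form} $\gY$, and use the same finite-rank operators
$P_n$ for all functions, so that no jumps have to be located. Since $D$ is not
separable, $P_nf$ cannot converge to $f$ in norm for every $f$. However, it is
enough to arrange that
\[
 \gY(f_1-P_nf_1,\dots,f_\ell-P_nf_\ell)\to0,
\]
because this expression differs from $\gY(f_1,\dots,f_\ell)$ by terms that are
measurable by induction on $\ell$. The complete proof, which relies on no
result from the papers above, is in Sections \ref{Sprel} and \ref{Smeas}.
Sections \ref{Sdual} and \ref{Smom} are supplements, with short proofs of two
other results of \cite{Janson}.

\begin{remark}
Several ingredients are old. Lemma \ref{Lstep} is standard, cf.\
\cite{Wichura,Neuhaus}. Lemma \ref{Ldiag} is the known fact that a bounded
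multilinear form on $c_0$ has a summable diagonal, with the usual averaging
proof; cf.\ Aron and Globevnik \cite{AG}. Separating a tail from terms of
lower degree is a familiar device for forms on $c_0$, in connection with the
theorem of Bogdanowicz \cite{Bogdanowicz} and Pe{\l}czy\'nski
\cite{Pelczynski}. Finally, the countable set $S$ in the proof of Lemma
\ref{Ltail} has analogues in the work of Morse and Transue \cite{MT} on
discontinuities of functions of bounded Fr\'echet variation, and in the
discrete part of a polymeasure \cite{BPV}.
\end{remark}

\section{Preliminaries}\label{Sprel}

\subsection{Grids and step functions}

A \emph{grid} is a finite set $F$ with $\{0,1\}\subseteq F\subset I$; its
\emph{mesh} is the largest gap between consecutive points. For $x\in I$, let
$\floor x_F:=\max\{y\in F:y\le x\}$. Define
\begin{equation}
 P_Ff(t):=f\bigl(\floor{t_1}_F,\dots,\floor{t_m}_F\bigr).
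\end{equation}
The \emph{cell} of $q\in F^m$ is the box
$\{t:\floor{t_i}_F=q_i\text{ for all }i\}$; its sides have the form $[a,b)$ or
$\{1\}$, so its indicator $h_{F,q}$ lies in $D$. Thus
\begin{equation}\label{rank}
 P_Ff=\sum_{q\in F^m}f(q)\,h_{F,q},
\end{equation}
and $P_F$ is a linear operator on $D$ of norm 1. A \emph{step function on $F$}
is a function that is constant on each cell. It is then a step function on
every larger grid too.

\begin{lemma}\label{Lstep}
The step functions are dense in $D$.
\end{lemma}

\begin{proof}
Let $f\in D$ and $\eps>0$. Each $t\in I^m$ has an open neighbourhood $V_t$
such that $f$ oscillates by at most $\eps$ on the intersection of $V_t$ with
any orthant at $t$. Take a finite subcover $\{V_t:t\in T\}$. Let $F$ be a grid
containing all coordinates of the points of $T$, and so fine that each cell
lies in some $V_t$ with $t\in T$ (Lebesgue's covering lemma). The cell also
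lies in a single orthant at this $t$, and hence $\norm{f-P_Ff}\le\eps$.
\end{proof}

\subsection{Random signs}

The norm $\norm\gY$ of an $\ell$-linear form $\gY:D^\ell\to\bbR$ is the
supremum of $|\gY(f_1,\dots,f_\ell)|$ over
$\norm{f_1},\dots,\norm{f_\ell}\le1$, and $\gY$ is \emph{bounded} if this is
finite.

\begin{lemma}\label{Ldiag}
Let $\gY$ be a bounded $\ell$-linear form on $D$, $\ell\ge1$. If $g_{jk}\in D$
and $\sum_{k=1}^N|g_{jk}(t)|\le C$ for all $t\in I^m$ and $1\le j\le\ell$,
then
\[
 \sum_{k=1}^N|\gY(g_{1k},\dots,g_{\ell k})|\le C^\ell\norm\gY.
\]
\end{lemma}

\begin{proof}
By changing the signs of some $g_{1k}$, we may assume that every
$\gY(g_{1k},\dots,g_{\ell k})$ is non-negative. Let $\xi_{jk}$, for $j<\ell$
and $k\le N$, be independent and uniform on $\{\pm1\}$, and put
$\xi_{\ell k}:=\prod_{j<\ell}\xi_{jk}$. Then
$\E[\xi_{1k_1}\dotsm\xi_{\ell k_\ell}]=\prod_{j<\ell}\E[\xi_{jk_j}\xi_{jk_\ell}]$
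is 1 if $k_1=\dots=k_\ell$, and 0 otherwise. Therefore
\[
 \sum_k\gY(g_{1k},\dots,g_{\ell k})
 =\E\gY\Bigl(\sum_k\xi_{1k}g_{1k},\dots,\sum_k\xi_{\ell k}g_{\ell k}\Bigr),
\]
and each argument on the right has norm at most $C$.
\end{proof}

\section{Measurability}\label{Smeas}

Measurability on $D^\ell$ always refers to the product $\sigma$-field
$\cD^{\otimes\ell}$.

\begin{theorem}[Janson]\label{TM}
For all $m\ge1$ and $\ell\ge1$, each bounded $\ell$-linear form
$\gY:D(I^m)^\ell\to\bbR$ is measurable.
\end{theorem}

Point evaluations are bounded linear functionals, so the case $\ell=1$ yields
the following.

\begin{corollary}
The bounded linear functionals on $D$ generate $\cD$. \qed
\end{corollary}

The theorem rests on one lemma.

\begin{lemma}\label{Ltail}
Let $\gY$ be a bounded $\ell$-linear form on $D$, $\ell\ge1$. There are grids
$F_1\subseteq F_2\subseteq\dotsb$ such that, with $Q_nf:=f-P_{F_n}f$,
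\begin{equation}\label{tail}
 \lim_{n\to\infty}\gY(Q_nf_1,\dots,Q_nf_\ell)=0
 \qquad\text{for all }f_1,\dots,f_\ell\in D.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Choice of the grids.}
For a finite set $A\subset I$ and $\delta>0$, let
\begin{align*}
 U(A,\delta)&:=\{t\in I^m:|t_i-a|<\delta\text{ for some }i\le m
   \text{ and }a\in A\},\\
 w(A,\delta)&:=\sup\bigl\{|\gY(g_1,\dots,g_\ell)|:
   g_j\in D,\ |g_j|\le\one_{U(A,\delta)}\text{ for all }j\bigr\},
\end{align*}
and call $w(A):=\inf_{\delta>0}w(A,\delta)$ the \emph{weight} of $A$. In
particular, $w(\varnothing)=0$.

Let $A_1,\dots,A_N$ be pairwise disjoint finite sets. For small $\delta$,
their $\delta$-neighbourhoods in $I$ are disjoint. A point of $I^m$ has only
$m$ coordinates, so it then lies in at most $m$ of the sets $U(A_k,\delta)$.
Lemma \ref{Ldiag} with $C=m$ gives
\begin{equation}\label{pack}
 \sum_{k=1}^Nw(A_k)\le\sum_{k=1}^Nw(A_k,\delta)\le m^\ell\norm\gY.
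\end{equation}
Hence a family of pairwise disjoint finite sets, each of weight $>1/n$, has at
most $nm^\ell\norm\gY$ members. For each $n$, take such a family (possibly
empty) with as many members as possible. Choose increasing grids $F_n$ such
that $F_n$ has mesh at most $1/n$ and contains every set in the $n$-th family.
A finite set disjoint from $F_n$ has weight at most $1/n$, since otherwise it
could be added to that family. Thus, with $S:=\bigcup_nF_n$,
\begin{equation}\label{null}
 w(A)=0\qquad\text{for every finite }A\subset I\setminus S.
\end{equation}

\emph{Convergence.}
The forms in \eqref{tail} have norms at most $2^\ell\norm\gY$, so they are
equicontinuous. By Lemma \ref{Lstep} and homogeneity, we may therefore assume
that $f_1,\dots,f_\ell$ are step functions on a common grid $G$, with
$\norm{f_j}\le\frac12$.

Put $A:=G\setminus S$ and fix $\delta>0$. Let $n>1/\delta$ be so large that
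$G\cap S\subseteq F_n$. If $Q_nf_j(t)\ne0$, then rounding $t$ down to $F_n^m$
moves it to another cell of $G$, which means that
\[
 \floor{t_i}_{F_n}<a\le t_i\qquad\text{for some $i\le m$ and }a\in G.
\]
These inequalities show that $|t_i-a|<\delta$ and that $a\notin F_n$, whence
$a\in A$. Thus $t\in U(A,\delta)$. Since $\norm{Q_nf_j}\le1$, we have
$|Q_nf_j|\le\one_{U(A,\delta)}$ for every $j$, and so
\[
 \limsup_{n\to\infty}|\gY(Q_nf_1,\dots,Q_nf_\ell)|\le w(A,\delta).
\]
The infimum of the right-hand side over $\delta$ is 0 by \eqref{null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
We use induction on $\ell$, starting from $\ell=0$, where a form is a
constant. Let $\ell\ge1$, take the grids of Lemma \ref{Ltail}, and define
\begin{equation}\label{Yn}
 \gY_n(f_1,\dots,f_\ell):=\gY(f_1,\dots,f_\ell)-\gY(Q_nf_1,\dots,Q_nf_\ell).
\end{equation}
Changing one argument at a time and using \eqref{rank}, we see that this
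equals
\begin{equation}\label{expand}
 \sum_{j=1}^\ell\sum_{q\in F_n^m}f_j(q)\,
 \gY(Q_nf_1,\dots,Q_nf_{j-1},h_{F_n,q},f_{j+1},\dots,f_\ell).
\end{equation}
Each term in this finite sum is a point evaluation of $f_j$ times a bounded
$(\ell-1)$-linear form in the other arguments. Hence $\gY_n$ is measurable by
the induction hypothesis. By \eqref{tail}, $\gY_n\to\gY$ pointwise, and so
$\gY$ is measurable.
\end{proof}

\section{The dual space}\label{Sdual}

The dual of $D$ was found by Pestman \cite{Pestman} for $m=1$ and by Janson
\cite[Theorem 4.1]{Janson} in general. We follow Janson in starting from a
measure on a power of the split interval. His analysis of projections on the
space of Baire measures is replaced by the pointwise identity \eqref{point}
below, which also lowers his constant $3^m$ to $2^m$.

The \emph{split interval} $\hI$ is obtained from $I$ by inserting a new point
$x-$ immediately before each $x\in(0,1]$; we put ${0-}:=0$. In the order
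topology it is a compact Hausdorff space, since each subset has a supremum.
The map $\rho:\hI\to I$ that sends $x$ and $x-$ to $x$ is continuous.

For $t\in I^m$ and $K\subseteq[m]:=\{1,\dots,m\}$, let $t^K\in\hI^m$ be $t$
with $t_i$ replaced by $t_i-$ for all $i\in K$. Extend $f\in D$ to $\hI^m$ by
letting $f(t^K)$ be the limit in the corresponding orthant at $t$. This
preserves the supremum norm. Step functions have continuous extensions,
because $[a,b-]$ and $\{1\}$ are both open and closed in $\hI$. By Lemma
\ref{Lstep}, $D$ is thus embedded isometrically in $C(\hI^m)$.

The mixed jump of $f$ in the coordinates $J\subseteq[m]$ is
\begin{equation}\label{jump}
 \Delta_Jf(t):=\sum_{K\subseteq J}(-1)^{|K|}f(t^K),\qquad t\in I^m.
\end{equation}
It is bounded by $2^{|J|}\norm f$. It is a Borel function when $f$ is a step
function, and hence always. We write $\Jc:=[m]\setminus J$, and split points
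of $I^m$ as $(x,y)\in I^J\times I^\Jc$; an empty product of spaces is a single
point. The norm of a signed measure is its total variation.

\begin{theorem}\label{Tdual}
The formula
\begin{equation}\label{rep}
 \chi(f)=\sum_{J\subseteq[m]}\ \sum_{x\in(0,1]^J}
 \int_{I^\Jc}\Delta_Jf(x,y)\,d\mu_{J;x}(y)
\end{equation}
gives a bijection between the bounded linear functionals $\chi$ on $D$ and the
families of signed Borel measures $\mu_{J;x}$ on $I^\Jc$ for which
$M:=\sum_{J,x}\norm{\mu_{J;x}}$ is finite. Moreover,
\begin{equation}\label{bounds}
 2^{-m}\norm\chi\le M\le2^m\norm\chi.
\end{equation}
\end{theorem}

\begin{proof}
If $M<\infty$, then only countably many $\mu_{J;x}$ are non-zero, and
\eqref{rep} defines a linear functional with $\norm\chi\le2^mM$.

\emph{Existence.}
Let $\chi\in D^*$. By the Hahn--Banach and Riesz representation theorems,
$\chi(f)=\int f\,d\mu$ for a signed Borel measure $\mu$ on $\hI^m$ with
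$\norm\mu=\norm\chi$. Let
\[
 E_{J;x}:=\{z\in\hI^m:z_j={x_j-}\text{ for all }j\in J\},
 \qquad \pi_J(z):=(\rho(z_i))_{i\in\Jc},
\]
and let $\mu_{J;x}$ be the image under $\pi_J$ of the restriction of
$(-1)^{|J|}\mu$ to $E_{J;x}$. For fixed $J$, the closed sets $E_{J;x}$ are
disjoint, so $\sum_x\norm{\mu_{J;x}}\le\norm\chi$. Hence $M\le2^m\norm\chi$.

Inclusion--exclusion inverts \eqref{jump} to
$f(t^K)=\sum_{J\subseteq K}(-1)^{|J|}\Delta_Jf(t)$. In other words,
\begin{equation}\label{point}
 f(z)=\sum_{J,x}(-1)^{|J|}\one_{E_{J;x}}(z)\,\Delta_Jf(x,\pi_J(z)),
 \qquad z\in\hI^m.
\end{equation}
If $f$ is a step function on $G$, then only the finitely many terms with
$x\in G^J$ can be non-zero, and integration against $\mu$ gives \eqref{rep}.
Both sides of \eqref{rep} are continuous in $f$, so it holds on all of $D$.

\emph{Uniqueness.}
Suppose that \eqref{rep} holds with $M<\infty$. Fix $J$, $x\in(0,1]^J$ and
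$g\in C(I^\Jc)$, and define, for large $n$,
\[
 f_n(s,y):=g(y)\prod_{j\in J}\one_{[x_j-1/n,\,x_j)}(s_j),
 \qquad (s,y)\in I^J\times I^\Jc.
\]
The function $g$ has no jumps. The $j$-th indicator tends to 0 pointwise,
while its jump function $\one_{\{x_j-1/n\}}-\one_{\{x_j\}}$ tends to
$-\one_{\{x_j\}}$. Consequently, $\Delta_Kf_n\to0$ pointwise for $K\ne J$, and
$\Delta_Jf_n(s,y)\to(-1)^{|J|}\one_{\{x\}}(s)g(y)$. Dominated convergence in
\eqref{rep} yields $\chi(f_n)\to(-1)^{|J|}\int g\,d\mu_{J;x}$. Since $g$ is
arbitrary, $\chi$ determines $\mu_{J;x}$.
\end{proof}

\begin{remark}
Both constants in \eqref{bounds} are sharp. Fix $t\in(0,1]^m$. The functional
$f\mapsto\Delta_{[m]}f(t)$ has norm $2^m$ and $M=1$, whereas
$f\mapsto f(t^{[m]})$ has norm 1 and $M=2^m$.
\end{remark}

\section{An application to moments}\label{Smom}

A random element of $D$ is a $\cD$-measurable map $X$ from a probability space
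into $D$. Its norm is a random variable, being the supremum of $|X(t)|$ over
rational $t$. The next theorem is the main implication in
\cite[Theorem 9.1]{Janson}, where it leads to a criterion for finiteness of
Zolotarev distances. It is proved there by means of Pettis integrals in tensor
products and the approximation property. With \eqref{expand} at hand,
dominated convergence suffices.

\begin{theorem}\label{Tmom}
Let $\ell\ge1$, and let $X$ and $Y$ be random elements of $D$ with
$\E\norm X^\ell,\E\norm Y^\ell<\infty$. If
\[
 \E\prod_{j=1}^\ell X(q_j)=\E\prod_{j=1}^\ell Y(q_j)
 \qquad\text{for all }q_1,\dots,q_\ell\in I^m,
\]
then $\E\gY(X,\dots,X)=\E\gY(Y,\dots,Y)$ for every bounded $\ell$-linear form
$\gY$ on $D$.
\end{theorem}

\begin{proof}
We show by induction on $k=0,\dots,\ell$ that
\begin{equation}\label{mixed}
 \E\Bigl[\gY(X,\dots,X)\prod_{j=k+1}^\ell X(q_j)\Bigr]
 =\E\Bigl[\gY(Y,\dots,Y)\prod_{j=k+1}^\ell Y(q_j)\Bigr]
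\end{equation}
for all bounded $k$-linear forms $\gY$ and all $q_j\in I^m$. The case $k=0$ is
the assumption, and $k=\ell$ is the conclusion. For $k\ge1$, define $\gY_n$ as
in \eqref{Yn}, with $k$ in place of $\ell$. By \eqref{expand} and the case
$k-1$, each $\gY_n$ satisfies \eqref{mixed}. Furthermore, $\gY_n\to\gY$
pointwise and $\norm{\gY_n}\le(1+2^k)\norm\gY$. The integrands are thus
dominated by constant multiples of $\norm X^\ell$ and $\norm Y^\ell$, and
\eqref{mixed} passes to the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
R. M. Aron and J. Globevnik,
Analytic functions on $c_0$.
\emph{Rev. Mat. Univ. Complut. Madrid} \textbf{2} (1989), suppl., 27--33.

\bibitem{Bogdanowicz}
W. Bogdanowicz,
On the weak continuity of the polynomial functionals defined on the space
$c_0$.
\emph{Bull. Acad. Polon. Sci. Cl. III} \textbf{5} (1957), 243--246.

\bibitem{BPV}
F. Bombal, D. P\'erez-Garc\'{\i}a and I. Villanueva,
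A decomposition theorem for polymeasures.
\emph{J. Math. Anal. Appl.} \textbf{336} (2007), 1316--1323.

\bibitem{Janson}
S. Janson,
The space $D$ in several variables: random variables and higher moments.
\emph{Math. Scand.} \textbf{127} (2021), doi:10.7146/math.scand.a-128971.
Numbering as in \texttt{arXiv:2004.00237}.

\bibitem{JK}
S. Janson and S. Kaijser,
Higher moments of Banach space valued random variables.
\emph{Mem. Amer. Math. Soc.} \textbf{238} (2015), no.~1127.

\bibitem{MT}
M. Morse and W. Transue,
The Fr\'echet variation, sector limits, and left decompositions.
\emph{Canad. J. Math.} \textbf{2} (1950), 344--374.

\bibitem{NS}
R. Neininger and H. Sulzbach,
On a functional contraction method.
\emph{Ann. Probab.} \textbf{43} (2015), 1777--1822.

\bibitem{Neuhaus}
G. Neuhaus,
On weak convergence of stochastic processes with multidimensional time
parameter.
\emph{Ann. Math. Statist.} \textbf{42} (1971), 1285--1295.

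\bibitem{Pelczynski}
A. Pe{\l}czy\'nski,
A property of multilinear operations.
\emph{Studia Math.} \textbf{16} (1957), 173--182.

\bibitem{Pestman}
W. R. Pestman,
Measurability of linear operators in the Skorokhod topology.
\emph{Bull. Belg. Math. Soc.} \textbf{2} (1995), 381--388.

\bibitem{Wichura}
M. J. Wichura,
Inequalities with applications to the weak convergence of random processes
with multi-dimensional time parameters.
\emph{Ann. Math. Statist.} \textbf{40} (1969), 681--687.

\end{thebibliography}

\end{document}
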